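\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{wide,label=\textbf{(\roman*)},labelindent=0pt,itemsep=.05in}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\am}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\dF}{\dim_{\rm F}}
\newcommand{\dH}{\dim_{\rm H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
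\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fourier dimension and rough differential equations]{On the Fourier dimension of solutions to\\ stochastic and rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the paths of maximal Fourier dimension $1/H$ among all solutions of smooth differential equations driven by a fractional Brownian motion with Hurst parameter $H>1/4$. No ellipticity or H\"ormander condition is assumed. The criterion is that a second fundamental form has rank at least $1/H$. It is new for diffusions, whose paths turn out to have Fourier dimension either $2$ or at most $7/4$, the latter value being attained. We also characterize the paths of positive Fourier dimension, extend Kahane's theorem on Salem images to nonlinear equations, and show that the graph of any scalar function of a solution is either a segment or of Fourier dimension $1$. The proofs rest on integration by parts for the signature of the noise, conditioned on its past.
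\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite measure $\nu$ on $\R^d$, write $\hat\nu(\xi)=\int e^{-2\pi i\xi\cdot y}d\nu(y)$. The Fourier dimension of a set $\Gamma\subset\R^d$ is
\[
\dF\Gamma=\sup\big\{\beta\in[0,d]:\ \Gamma\text{ carries a probability measure $\nu$ with }|\hat\nu(\xi)|\lesssim|\xi|^{-\beta/2}\big\},
\]
where $\lesssim$ denotes inequality up to a constant factor. One always has $\dF\Gamma\le\dH\Gamma$, and $\Gamma$ is a \emph{Salem set} when equality holds. Fourier decay has two classical sources.
\begin{enumerate}
\item \emph{Curvature.} A hypersurface with $k$ nonzero principal curvatures has Fourier dimension at least $k$ \cite{Li63}. Denson \cite{D26} recently proved that a smooth submanifold is Salem exactly when, at some point, its second fundamental form is nondegenerate in every normal direction. See also \cite{F26} for obstructions due to flatness.
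\item \emph{Randomness.} Many random sets are Salem although they have no smooth structure. Kahane \cite{K93} asked how far this goes for the sets attached to a stochastic process.
\end{enumerate}

For a fractional Brownian motion $B$ with Hurst parameter $H$, and for equations driven by $B$, the following is known.
\begin{enumerate}[label=\textbf{(\arabic*)}]
\item The image of a fixed compact set under $B$ is almost surely Salem \cite{K85,SX06}. So is the zero set of a real-valued $B$ \cite{Mu18}.
\item The graph of a function $[0,1]\to\R$ has Fourier dimension at most $1$ \cite{FOS14}, so the graph of $B$ is not Salem. Its Fourier dimension equals $1$ by the work of Fraser and Sahlsten \cite{FS18} for $H=1/2$, Lai and Lee \cite{LL25} for $H>1/2$, and Lee and Tindel \cite{LT25} for $H<1/2$.
\item For nonlinear equations, there are results on densities \cite{CHLT15,GOT20}, on hitting probabilities \cite{GW25}, and, under ellipticity, on Hausdorff dimensions \cite{LO15} and the regularity of occupation measures \cite{RT22}. We know of no result on Fourier dimensions for general equations, even when $H=1/2$.
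\end{enumerate}

The graph of $B$ shows that randomness does not suffice to make a path Salem, and one would like to know what does. Now $(t,B_t)$ is the simplest solution of a degenerate equation. We study all such equations, and find that the answer is a curvature condition.

Let $B$ be an $m$-dimensional fractional Brownian motion. Throughout the paper, either $H\in(1/4,1)$, or $m=1$ and $H\in(0,1)$. A \emph{system} consists of smooth vector fields $V_0,\dots,V_m$ on some $\R^n$, a smooth map $F:\R^n\to\R^d$, and a solution on $[0,1]$ of
\begin{equation}\label{eq:rde}
dX_t=V_0(X_t)\,dt+\sum_{i=1}^mV_i(X_t)\,dB^i_t,\qquad Y_t=F(X_t).
\end{equation}
The equation is understood in the rough path sense, and is a Stratonovich equation when $H=1/2$. Vector fields act as derivations. For a word $w=w_1\cdots w_k$ in the letters $0,\dots,m$ we put $|w|=k$ and $V_w=V_{w_1}\cdots V_{w_k}$. For $\theta\in\R^d$, set
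\[
A(x)\theta=\big(\theta\cdot V_jF(x)\big)_{1\le j\le m},\qquad M(x,\theta)=\big(\theta\cdot V_iV_jF(x)\big)_{1\le i,j\le m}.
\]
The kernel of $A(x)$ consists of the directions normal to the noise. For such a direction, the matrix $M(x,\theta)$, which need not be symmetric, plays the role of a second fundamental form. We define
\begin{equation}\label{eq:kappa}
\kappa(x)=\min\Big(\{d\}\cup\big\{\rank M(x,\theta):\ \theta\ne0,\ A(x)\theta=0\big\}\Big).
\end{equation}
By H\"older continuity, $\dH Y([0,1])\le 1/H$. Our main result decides when the Fourier dimension reaches this value. Let $k_H$ be the largest integer strictly less than $1/H$, and put
\[
\vartheta=\min\{\tfrac12,1-H\},\qquad \beta_H=\frac1H-\vartheta^2\Big(\frac1H-k_H\Big)<\frac1H .
\]

\begin{theorem}\label{th:main}
Almost surely, the following holds for all systems simultaneously.
\begin{enumerate}
\item If $\kappa(X_t)\ge1/H$ for some $t\in[0,1]$, then $Y([0,1])$ is a Salem set of dimension $1/H$.
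\item Otherwise $\dF Y([0,1])\le\beta_H$.
\end{enumerate}
For $H=1/2$ and $m\ge2$, the value $\beta_H=7/4$ is attained by a system with polynomial coefficients.
\end{theorem}

Suppose that $\rank A(X_t)\ge1/H$ for some $t$. Then part (i), applied to a coordinate projection of $F$, gives $\dH Y([0,1])=1/H$. In this case \emph{the path is Salem if and only if $\max_t\kappa(X_t)\ge1/H$}.

The next result is a van der Corput lemma for \eqref{eq:rde}. Let $r(x)\in\{1,2,\dots,\infty\}$ be the least $r$ such that the vectors $V_wF(x)$, $1\le|w|\le r$, span $\R^d$. If $F$ is the identity, H\"ormander's condition at $x$ implies $r(x)<\infty$.

\begin{theorem}\label{th:vdc}
Almost surely, for all systems, the number $r=\min_{t\in[0,1]}r(X_t)$ satisfies
\[
\dF Y([0,1])\ge\min\{1,2/r\},\qquad\text{and}\qquad \dF Y([0,1])\le\frac2{rH}\quad\text{if }rH>1.
\]
In particular $\dF Y([0,1])>0$ if and only if $r<\infty$. The lower bound is sharp: for $r\ge2$, the path formed by all iterated integrals of $B$ of orders $1,\dots,r$ has Fourier dimension $2/r$.
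\end{theorem}

\begin{corollary}\label{cor:graph}
Almost surely, for all systems with $d=1$, either $Y$ is an affine function of $t$ or its graph has Fourier dimension $1$. For general $d$, the graph has Fourier dimension $1$ whenever the vectors $V_iF$ $(1\le i\le m)$ and $V_aV_{a'}F$ $(0\le a,a'\le m)$ span $\R^d$ at some point $X_t$.
\end{corollary}

The choice $m=1$, $Y=B$ gives the results of \cite{FS18,LL25,LT25} quoted in (2). Our last theorem extends Kahane's theorem on images.

\begin{theorem}\label{th:image}
Fix a Borel set $E\subset[0,1]$ and let $s=\dH E/H$. Almost surely, every system with $\kappa(X_t)\ge k$ for all $t\in E$ satisfies
\[
\dF Y(E)\ge\min\{s,k\}.
\]
If moreover the vectors $V_iF$ and $[V_i,V_j]F$ $(1\le i,j\le m)$ span $\R^d$ at $X_t$ for all $t\in E$, then $\dF Y(E)\ge\min\{s,(s+k)/2,d\}$.
\end{theorem}

\begin{example}\label{ex:intro}
The following statements hold almost surely.
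\begin{enumerate}[label=\textbf{(\alph*)}]
\item If the $V_iF$ span $\R^d$ everywhere, then $Y(E)$ is Salem of dimension $\min\{s,d\}$. If $F$ maps into a hypersurface with nonzero Gauss curvature and the $V_iF$ span its tangent spaces, then $\kappa=d-1$ and $Y(E)$ is Salem of dimension $\min\{s,d-1\}$.
\item For $Y=(B^1,B^2,\int B^1dB^2-\int B^2dB^1)$, the set $Y(E)$ is Salem of dimension $\min\{s,1+s/2\}$.
\item For $H=1/2$, the path of $(B^1,B^2,\int B^1dB^2)$ has Fourier dimension $3/2$. It is not Salem, although it differs from the path in (b) by a polynomial change of coordinates.
\end{enumerate}
\end{example}

We do not compute the Fourier dimension of every path, since in general there is room between our bounds, and we prove that $\beta_H$ is optimal only for $H=1/2$.

The moment computations in \cite{K85,LL25,LT25} use an explicit characteristic function, which is not available for \eqref{eq:rde}. We proceed as follows.
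\begin{enumerate}
\item On short time windows, $\xi\cdot Y$ is well approximated by a linear function of the signature of $(t,B_t)$. As in the lifting method of Rothschild and Stein \cite{RS76}, this moves the problem to a free nilpotent group.
\item On that group we can integrate by parts conditionally on the past (Proposition \ref{pr:ibp}). Self-similarity allows us to do so in the time direction too, which is the direction that makes graphs difficult.
\item We decompose the group according to the size of the derivatives of the phase. Where the phase oscillates, a martingale inequality gives square root cancellation. The remaining region is rarely visited. This is Lemma \ref{lem:key}.
\item When the rank condition fails, one can select normal directions along the path from a set of dimension less than $1/H$. Many pieces of the path then resonate at the same frequency, which limits the decay of every measure on it.
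\end{enumerate}

\section{Preliminary results}

\subsection{Reduction to the signature}

Fix an integer $N>\max\{3,1/H\}$. Let $\g$ be the free nilpotent Lie algebra of step $N$ on generators $e_0,\dots,e_m$. We view $\G=\exp\g$ inside the truncated tensor algebra, with unit $\one$ and coordinates $g^w$, $|w|\le N$. An element $Z\in\g$ acts by $Zf(g)=\partial_yf(ge^{yZ})|_{y=0}$. We write $L_a$ for the action of $e_a$, and $L_w=L_{w_1}\cdots L_{w_k}$.

A \emph{monomial} is a generator or a nonzero iterated bracket of generators. Its weight $\|Z\|$ is obtained by counting $1$ for each $e_0$ and $H$ for each other generator. The weight of a product of monomials is the sum of their weights. Let $\delta_\tau$ be the automorphism that multiplies each monomial $Z$ by $\tau^{\|Z\|}$. Let $\g_0$ be the ideal generated by $e_1,\dots,e_m$, so that $\g=\R e_0\oplus\g_0$.

Fix $q$ slightly larger than $1/H$. Call a path $x:[0,1]\to\R^m$ \emph{liftable} if the lifts of the dyadic piecewise linear interpolations of $(t,x_t)$ converge in $q$-variation. Denote by $[x]$ the homogeneous $q$-variation norm of the limit, and by $S(x)\in\G$ its signature over $[0,1]$. We need three standard facts; see \cite{CQ02} and \cite[Chapters 9, 10, 15]{FV10}.

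\begin{enumerate}[label=\textbf{(R\arabic*)}]
\item If $x$ is liftable and $h\in W^{1,1}$, then $x+h$ is liftable and $[x+h]\lesssim1+[x]+\|h\|_{W^{1,1}}$. Also $|S(x)|\lesssim(1+[x])^N$. The map $h\mapsto S(x+h)$ is a limit of polynomial maps of degree at most $N$. It is therefore polynomial, with all derivatives $O((1+[x]+\|h\|_{W^{1,1}})^N)$.
\item The path $B$ is almost surely liftable and $[B]$ has all moments. Any sequence of partitions with vanishing mesh gives the same limit in probability. The signatures $S_{u,t}$ of $(t,B_t)$ over $[u,t]$ satisfy $S_t=S_uS_{u,t}$, where $S_t=S_{0,t}$, and the law of $(S_{u,u+t})_{t\ge0}$ does not depend on $u$. Almost surely, $|S^w_{u,t}|\lesssim|t-u|^{\gamma|w|}$ on $[0,1]$ for every $\gamma<H$.
\item On this last event, for every system, smooth $f$, $\gamma<H$ and $j\ge0$,
\begin{equation}\label{eq:taylor}
f(X_t)=\sum_{|w|\le j}V_wf(X_u)\,S^w_{u,t}+O\big(|t-u|^{\gamma(j+1)}\big),\qquad0\le u\le t\le1.
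\end{equation}
No growth condition is needed, because the coefficients can be cut off outside a neighborhood of the compact path.
\end{enumerate}

In view of \eqref{eq:taylor}, we fix $K\ge1$ and consider the class of phases
\[
\cP=\Big\{P(g)=\sum_{|w|\le N}P_wg^w:\ P_w\in[-K,K]\Big\}.
\]
For $P\in\cP$ we have $L_wP\in\cP$, $L_wP(\one)=P_w$, and $L_wP=0$ if $|w|>N$. Let $U$ be a bounded open neighborhood of $\one$, sufficiently small in terms of $N$ and $K$. Let $\psi\in C_c^\infty(U)$ satisfy $0\le\psi\le1$ and $\psi=1$ near $\one$. Finally, let $\mu$ be a deterministic measure on $[0,1]$ such that
\begin{equation}\label{eq:frostman}
\mu(I)\le|I|^\alpha\quad\text{for all intervals }I,\qquad\text{and put } s=\alpha/H,
\end{equation}
where $\alpha\in(0,1]$. Our task will be to estimate
\begin{equation}\label{eq:I}
\mathcal I(\lambda,P)=\int\psi(S_t)\,e^{i\lambda P(S_t)}\,d\mu(t),\qquad\lambda\ge2.
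\end{equation}
For a random variable $\Xi$ and a number $b>0$, we write $\Xi\prec b$ if $\|\Xi\|_{L^p}\le C_{p,\ep}\lambda^\ep b$ for all $p\ge1$ and $\ep>0$. The constants may depend on $m,H,N,K,\alpha$ and on fixed auxiliary exponents, but never on $\lambda$, $P$ or $\mu$.

\subsection{Estimates for the conditional law of the signature}

We use the representation
\[
B_t=c_H\int_{-\infty}^t\big[(t-y)^{H-1/2}-(-y)_+^{H-1/2}\big]dW_y,
\]
and let $\F_u$ be generated by the increments of the Brownian motion $W$ up to time $u$. Smoothness of the unconditioned law of the signature of $B$ was proved in \cite{BFO20}. We need a conditional version which includes the time variable.

\begin{proposition}\label{pr:ibp}
Let $\D$ be a product of monomials, $\chi\in C_c^\infty((1,3))$ and $p\ge1$. Uniformly in $u\ge0$, $\tau>0$ and $f\in C_c^\infty(\G)$,
\[
\Big\|\int\chi(z)\,\E\big[\D f(S_{u+z\tau})\,\big|\,\F_u\big]dz\Big\|_{L^p}\lesssim\tau^{-\|\D\|}\|f\|_\infty .
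\]
If all factors of $\D$ belong to $\g_0$, the same bound holds for $\|\E[\D f(S_{u+\tau})\,|\,\F_u]\|_{L^p}$.
\end{proposition}

\begin{proof}
We prove the first bound. For the second, freeze $z=1$ and use $\g_0$ in place of $\g$ as the target of the map $\Psi$ below.

\smallskip\noindent
{\it Step 1: Scaling.} Splitting the Wiener integral at $u$, write
\[
\tau^{-H}(B_{u+\tau v}-B_u)=R_v+\bar B_v,\qquad 0\le v\le3.
\]
The law of $(R,\bar B)$ does not depend on $u$ or $\tau$. The process $R$ is independent of $\F_u$ and distributed as $c_H\int_0^v(v-y)^{H-1/2}dW_y$. The process $\bar B$ is $\F_u$-measurable and smooth on $(0,3]$, and differentiation of the kernel gives $\|\bar B^{(j)}_v\|_{L^p}\lesssim v^{H-j}$.

For a path $x$, put $x^z_v=z^{-H}x_{zv}$, $v\in[0,1]$. Then $z\mapsto\bar B^z$, $z\in[1,3]$, is a smooth curve in $W^{1,1}$. Its $j$-th derivative is bounded by a multiple of $\sum_{i\le j}\int_0^3v^i|\bar B_v^{(i+1)}|dv$, which has all moments. By (R1) and (R2), $R$ is liftable and $[R]$ has all moments. Moreover $R^z$ has the law of $R$, and
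\[
S_{u+z\tau}=S_u\,\delta_\tau\delta_zS(R^z+\bar B^z)\quad\text{a.s.}
\]
Replacing $f$ by $g\mapsto f(S_u\delta_\tau g)$ produces the factor $\tau^{-\|\D\|}$. Let $n$ be the order of $\D$. It now suffices to show that for every deterministic smooth curve $z\mapsto y^z$ in $W^{1,1}$,
\begin{equation}\label{eq:unit}
\Big|\int\chi(z)\,\E\big[\D f(\delta_zS(R+y^z))\big]dz\Big|\le C\big(1+\|y\|_{C^{n+1}}\big)^C\|f\|_\infty .
\end{equation}

\smallskip\noindent
{\it Step 2: A regular control.} This step is the accessibility argument of control theory \cite{SJ72}. Fix a large integer $J$. Let $S_t(h)$ be the signature of $(t,h_t)$ over $[0,t]$. By Duhamel's formula, the right-trivialized differential of $h\mapsto S_c(h)$ in a direction $k$ is $\sum_{i\ge1}\int_0^c\Ad(S_t(h))e_i\,dk^i_t$. As $k'$ ranges over $C_c^\infty((0,c))$, it ranges over
\[
\mathfrak w(h,c)=\operatorname{span}\{\Ad(S_t(h))e_i:\ t\le c,\ 1\le i\le m\}\subset\g_0 .
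\]
Choose a piecewise linear $h$ and $c<1/J$ which maximize $\dim\mathfrak w(h,c)$. A short piecewise linear continuation of $h$ cannot enlarge this space. Hence it contains
\[
\Ad(S_c(h))\Ad(e^{t_1y_1}\cdots e^{t_jy_j})e_i
\]
for all $y_1,\dots,y_j\in e_0+\R^m$ and all small $t_1,\dots,t_j\ge0$. Extracting the coefficient of $t_1\cdots t_j$, we see that it contains $\Ad(S_c(h))\ad y_1\cdots\ad y_j\,e_i$. These vectors span $\g_0$. Thus $\mathfrak w(h,1/J)=\g_0$ for any continuation of $h$, and this persists when $h'$ is replaced by an $L^1$-close element of $C_c^\infty((0,1/J))$.

Consequently there are linearly independent paths $h_1,\dots,h_Q$, starting at $0$ and with derivatives in $C_c^\infty((0,1/J))$, with the following property. The $\g_0$-component of $\log S_{1/J}(\sum_j\zeta_jh_j)$ has a Jacobian determinant $\Delta(\zeta)$, with respect to the first $\dim\g_0$ variables, that is not identically zero.

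\smallskip\noindent
{\it Step 3: Nondegeneracy.} Divide $[0,1]$ into $J$ equal blocks, and let $h_{j,l}$ start at $0$ and have as derivative the translate of $h_j'$ to block $l$. These paths are smooth and vanish near $0$, so they belong to the Cameron--Martin space $I^{H+1/2}L^2$ of $R$. We may thus write $R=R'+\sum_{j,l}\zeta_{j,l}h_{j,l}$, where $\zeta$ is a nondegenerate Gaussian vector independent of $R'$, and $[R']$ has all moments. Put
\[
\Psi(z,\zeta)=\log\delta_zS\Big(R'+y^z+\sum_{j,l}\zeta_{j,l}h_{j,l}\Big)\in\g,\qquad\Gamma=\det(\nabla\Psi\,\nabla\Psi^{T}).
\]
Fix $R'$ and $z$, and use a basis of $\g_0$ consisting of monomials. The signature over block $l$ depends on $\zeta$ only through $\zeta_{\cdot,l}$. Consider the coordinate of its logarithm along a monomial with $j$ nonzero letters. By multilinearity, it is a polynomial in $\zeta_{\cdot,l}$ of degree at most $j$, whose part of degree $j$ is the same as if $R'+y^z$ were zero. So the Jacobian determinant $\Delta_l(\zeta_{\cdot,l})$, formed as in Step 2, is a polynomial with top homogeneous part $\Delta$. Its degree is bounded by an integer $D\ge1$ depending only on $N$ and $m$.

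The Carbery--Wright inequality \cite{CW01} states that $\PP(|\Pi|\le t\|\Pi\|_{L^2})\le C_Dt^{1/D}$ for a nonzero polynomial $\Pi$ of degree at most $D$ in Gaussian variables. The $L^2$ norms of the $\Delta_l$ are bounded below, since their top part is fixed. The density of $\zeta$ is at most a multiple of a product Gaussian density. It follows that
\[
\PP\big(\max_l|\Delta_l|\le t\,\big|\,R'\big)\le C_Jt^{J/D},
\]
uniformly in $R'$, $y$ and $z$. In exponential coordinates, left and right translations between cosets of $\exp\g_0$ have triangular Jacobian matrices with unit diagonal. Also, the $e_0$-coordinate of $\Psi$ is $z$. Hence each $\Delta_l$, multiplied by a nonnegative power of $z\ge1$, is up to sign a maximal minor of $\nabla\Psi$. The Cauchy--Binet formula gives $\Gamma\ge\max_l\Delta_l^2$. Choosing $J>8nD$, we obtain $\E[\Gamma^{-4n}]\le C$ uniformly in $y$ and $z$.

\smallskip\noindent
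{\it Step 4: Integration by parts.} In exponential coordinates $\D$ has polynomial coefficients. Where $\Gamma>0$ we have $(\nabla f)\circ\Psi=(\nabla\Psi\nabla\Psi^T)^{-1}\nabla\Psi\,\nabla(f\circ\Psi)$. Use this identity and integrate by parts at most $n$ times in $(z,\zeta)$, against $\chi(z)$ times the density of $\zeta$. Each integration costs a factor $(1+\Gamma^{-1})^2$ and a polynomial in $\zeta$ and the derivatives of $\Psi$. To justify the computation, insert a smooth function of $\Gamma/t$ which vanishes near $0$ and equals $1$ on $[1,\infty)$; the bounds are uniform as $t\downarrow0$. By (R1), the left side of \eqref{eq:unit} is at most
\[
C\|f\|_\infty\sup_z\E\Big[(1+\Gamma^{-1})^{2n}\big(1+|\zeta|+[R']+\|y\|_{C^{n+1}}\big)^C\Big].
\]
The Cauchy--Schwarz inequality and Step 3 finish the proof.
\end{proof}

\subsection{Sublevel sets and cancellation}

Proposition \ref{pr:ibp} has two consequences: sublevel sets are rarely visited, and oscillation yields square root cancellation. We begin with a form of Khasminskii's lemma.

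\begin{lemma}\label{lem:khas}
Let $f:\G\to[0,1]$ be Borel and $b\ge\lambda^{-C}$. If $\E[\int_u^1f(S_t)d\mu(t)\,|\,\F_u]\prec b$ uniformly in $u$, then $\int f(S_t)d\mu(t)\prec b$. The hypothesis holds if $\|\E[f(S_{u+\tau})\,|\,\F_u]\|_{L^p}\lesssim b\tau^{-\alpha}$ for all $p$, uniformly in $u$ and $\tau\in(0,1]$.
\end{lemma}

\begin{proof}
Let $\Xi=\int f(S_t)d\mu(t)\le1$. As $\mu$ has no atoms, $\Xi^n$ is $n!$ times an integral over $t_1<\dots<t_n$. Condition the integral in $t_n$ on $\F_{t_{n-1}}$. The result is at most $1$, and by Markov's inequality it exceeds $\lambda^\ep b$ with probability $O(\lambda^{-j})$ for every $j$. So $\E\Xi^n\le n\lambda^\ep b\,\E\Xi^{n-1}+O(\lambda^{-j})$, and the first claim follows by induction. For the second, use Minkowski's inequality and the bound $\int_u^1\min\{1,b(t-u)^{-\alpha}\}d\mu(t)\lesssim b\log\lambda$, which follows from \eqref{eq:frostman}.
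\end{proof}

Part (ii) of the next lemma is an analogue, for occupation times, of Kane's strong anticoncentration inequality for polynomials \cite{Ka14}.

\begin{lemma}\label{lem:sub}
Let $\rho\ge\lambda^{-1}$.
\begin{enumerate}
\item Let $P^1,\dots,P^k\in\cP$ and let $Z_1,\dots,Z_k\in\g_0$ be monomials with $|\det(Z_iP^j(\one))|\ge1/K$. Set $\Omega=\{\max_j|P^j|<\rho\}$. For $\tau\le1$ and every $p$,
\begin{equation}\label{eq:sub}
\big\|\E[(\psi1_\Omega)(S_{u+\tau})\,|\,\F_u]\big\|_{L^p}\lesssim\rho^k\,\tau^{-\|Z_1\|-\dots-\|Z_k\|}.
\end{equation}
If the $Z_i$ are among $L_1,\dots,L_m$, then $\int(\psi1_\Omega)(S_t)d\mu(t)\prec\rho^{\min\{k,s\}}$.
\item If $P\in\cP$, $0\le a\le m$ and $\Omega=\{|P|<\rho|L_aP|\}$, then $\int_0^1(\psi1_\Omega)(S_t)dt\prec\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For linearly independent monomials $Z_1,\dots,Z_k$, put $\pi(y)=e^{y_kZ_k}\cdots e^{y_1Z_1}$. The component of $\log\pi(y)$ of length $j$ is the sum of the $y_iZ_i$ with $Z_i$ of length $j$, plus a polynomial without constant term in the variables attached to shorter monomials. Hence $\pi$ is proper, and $y$ is small if $\pi(y)$ is close to $\one$.

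Suppose that the set $\{y:g\pi(y)\in\Omega\cap U\}$ has measure at most $b$ for all $g\in U$. For $f\in C_c^\infty(\Omega\cap U)$ with $0\le f\le1$, define
\[
\Phi(g)=\int_{(-\infty,0]^k}f(g\pi(y))\,dy .
\]
This function is smooth, $|\Phi|\le b$ on $U$, and $Z_1\cdots Z_k\Phi=f$. By the Leibniz rule, $\psi f$ is a sum of terms $\D(\psi_\D\Phi)$, where $\D$ is a subproduct of $Z_1\cdots Z_k$ and $\psi_\D$ is, up to sign, a derivative of $\psi$. Apply Proposition \ref{pr:ibp} to each term and let $f$ increase to $1_{\Omega\cap U}$. For $\tau\le1$, the conditional expectations of $\psi1_\Omega$ appearing in that proposition, with $\chi\ge0$, are then $O(b\,\tau^{-\sum_i\|Z_i\|})$ in $L^p$.

In case (i), if $U$ is small, the relevant $y$ lie in a small ball. On this ball the derivative of $y\mapsto(P^j(g\pi(y)))_j$ is close to its invertible value at $g=\one$, $y=0$. The map is therefore bi-Lipschitz there, so $b\lesssim\rho^k$, which gives \eqref{eq:sub}. For $\sigma=\min\{k,s\}$ we have $\min\{1,(\rho\tau^{-H})^k\}\le\rho^\sigma\tau^{-\alpha}$, and Lemma \ref{lem:khas} gives the second claim.

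In case (ii), take $k=1$ and $Z_1=L_a$. The function $\Pi(y)=P(ge^{ye_a})$ is a polynomial of degree at most $N$. If $|\Pi(y)|<\rho|\Pi'(y)|$, the partial fraction expansion of $\Pi'/\Pi$ shows that $y$ is within $N\rho$ of a complex root. Thus $b\le2N^2\rho$. Since $\|L_a\|\le1$, we get
\[
\Big\|\E\Big[\int_{u+3\tau/2}^{u+5\tau/2}(\psi1_\Omega)(S_t)dt\,\Big|\,\F_u\Big]\Big\|_{L^p}\lesssim\tau\rho\,\tau^{-\|L_a\|}\le\rho .
\]
Cover $[u+\rho,1]$ by $O(\log\lambda)$ such intervals and apply Lemma \ref{lem:khas}.
\end{proof}

The martingale decomposition in the next proof is familiar from regularization by noise and stochastic sewing \cite{CG16,Le20,G23}.

\begin{lemma}\label{lem:cancel}
Fix $\eta>0$ and a monomial $Z$. If $Z\notin\g_0$, assume that $\mu$ is Lebesgue measure on an interval. Let $\ell\in[\lambda^{-C},1]$ and $\am\in C_c^\infty(\G)$, and let $\varphi$ be smooth and real. Suppose that on $\supp\am$, with constants that may depend on $j$,
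\begin{equation}\label{eq:osc}
|\ell Z\varphi|\gtrsim\lambda^\eta,\qquad|(\ell Z)^j\varphi|\lesssim1\ \ (j\ge2),\qquad|(\ell Z)^j\am|\lesssim1\ \ (j\ge0).
\end{equation}
If $\int|\am(S_t)|d\mu(t)\prec b$ with $b\ge\lambda^{-C}$, then
\[
\Big|\int(\am e^{i\varphi})(S_t)\,d\mu(t)\Big|^2\prec\ell^{\alpha/\|Z\|}\,b .
\]
\end{lemma}

\begin{proof}
Write $\tilde Z=\ell Z$. Say that a smooth function $f$ has order $n$ if it is supported in $\supp\am$ and $|\tilde Z^jf|\lesssim\lambda^{-n\eta}$ for every $j\ge0$. If $f$ has order $n$, then $f_1=f/(i\tilde Z\varphi)$ has order $n+1$ by \eqref{eq:osc}, and
\[
fe^{i\varphi}=\tilde Z(f_1e^{i\varphi})-(\tilde Zf_1)e^{i\varphi}.
\]
Iterating, we obtain for each $n$ a representation
\begin{equation}\label{eq:rep}
\am e^{i\varphi}=\sum_{j=0}^n\tilde Z^j(f_{n,j}e^{i\varphi}),\qquad\|f_{n,j}\|_\infty\lesssim\lambda^{-n\eta}.
\end{equation}

Let $\tau=\ell^{1/\|Z\|}$. Choose a nonnegative $\chi\in C_c^\infty((1,3))$ whose integer translates sum to $1$. The integral to be estimated is the sum of the $O(1/\tau)$ variables
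\[
\Xi_k=\int\chi(t/\tau-k)\,(\am e^{i\varphi})(S_t)\,d\mu(t),\qquad k\ge-2,
\]
and $\Xi_k$ is $\F_{(k+3)\tau}$-measurable. Call $k$ exceptional if $k<0$, or if $Z\notin\g_0$ and the support of $\chi(\cdot/\tau-k)$ contains an endpoint of $\supp\mu$. There are at most six exceptional indices. For the others, \eqref{eq:rep} and Proposition \ref{pr:ibp} give $\|\E[\Xi_k\,|\,\F_{k\tau}]\|_{L^p}\lesssim\lambda^{-n\eta}$ for every $n$. Here we use the second bound of the proposition if $Z\in\g_0$, and the first otherwise.

The variables $\Xi_k-\E[\Xi_k\,|\,\F_{k\tau}]$ are martingale differences along each residue class modulo $3$. Burkholder's inequality thus gives, for $p\ge2$ and every $j$,
\[
\Big\|\sum_k\Xi_k\Big\|_{L^p}\lesssim\Big\|\Big(\sum_k|\Xi_k|^2\Big)^{1/2}\Big\|_{L^p}+\lambda^{-j},
\]
the exceptional terms being bounded by the square function directly. Finally,
\[
\sum_k|\Xi_k|^2\le\max_k|\Xi_k|\sum_k|\Xi_k|\lesssim\tau^\alpha\int|\am(S_t)|d\mu(t).\qedhere
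\]
\end{proof}

\section{Proof of Theorems \ref{th:vdc} and \ref{th:image}}

All our lower bounds come from a single estimate on the integral \eqref{eq:I}. We first list its possible hypotheses.

\begin{definition}\label{def:cond}
To each of the following conditions on the coefficients $(P_w)$ we attach an exponent $\beta$. The indices $i,j$ range over $1,\dots,m$.
\begin{enumerate}[wide=0pt]
\item[$(A)$] Some $P_i$ is nonzero. Here $\beta=s$.
\item[$(B_k)$] Some $k\times k$ minor of $(P_{ij})$ is nonzero, which is no condition if $k=0$. Here $\beta=\min\{s,k\}$.
\item[$(C_k)$] Condition $(B_k)$ holds and some $P_{ij}-P_{ji}$ is nonzero. Here $\beta=(s+\min\{s,k\})/2$.
\item[$(D_r)$] We have $r\ge2$, $\alpha=1$, $\mu$ is Lebesgue measure on an interval, and some $P_w$ with $1\le|w|\le r$ is nonzero. Here $\beta=2/r$.
\item[$(E)$] We have $H=1/2$, $\alpha=1$, $(C_1)$ holds, and for some $i$,
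\[
\det\begin{pmatrix}P_{i1}&P_{i2}\\P_{121}-P_{211}&P_{122}-P_{212}\end{pmatrix}\ne0.
\]
Here $\beta=7/4$.
\end{enumerate}
A condition holds \emph{$K$-strongly} if the quantities required to be nonzero have modulus at least $1/K$.
\end{definition}

\begin{lemma}\label{lem:key}
If $P\in\cP$ satisfies one of these conditions $K$-strongly, then $|\mathcal I(\lambda,P)|^2\prec\lambda^{-\beta}$.
\end{lemma}

\begin{proof}
Recall that $P_w=L_wP(\one)$. Since $U$ is small, the quantities in Definition \ref{def:cond}, formed with $L_wP(g)$ in place of $P_w$, have modulus at least $1/(2K)$ for all $g\in U$. Put $\varphi=\lambda P$ and fix $\eta\in(0,1/4)$. It suffices to prove the estimate for large $\lambda$, with a loss $\lambda^{C\eta}$ where $C$ does not depend on $\eta$.

Under $(A)$, apply Lemma \ref{lem:cancel} with $\am=\psi$, $Z=L_i$, $\ell=\lambda^{\eta-1}$ and $b=1$. This gives the bound $\ell^s$, as required. The other cases take several steps.

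\smallskip\noindent
{\it Step 1: The critical set under $(B_k)$, $(C_k)$ or $(E)$.} Let $\nabla P=(L_1P,\dots,L_mP)$. Put $\sigma=\min\{s,k\}$ in the first two cases and $\sigma=3/2$ in the third, so that $\sigma\le s$. We claim that
\begin{equation}\label{eq:crit}
\int\big(\psi1_{\{|\nabla P|<\rho\}}\big)(S_t)\,d\mu(t)\prec\rho^\sigma,\qquad\rho\ge\lambda^{-1}.
\end{equation}
In the first two cases this is Lemma \ref{lem:sub}(i), applied to $k$ components of $\nabla P$. Under $(E)$ we use \eqref{eq:sub} twice. Condition $(B_1)$ gives the bound $\rho\tau^{-1/2}$. The functions $L_1P,L_2P$ and the monomials $L_i,[L_1,L_2]$ give the bound $\rho^2\tau^{-3/2}$. The geometric mean of the two is $\rho^{3/2}\tau^{-1}$, so Lemma \ref{lem:khas} yields \eqref{eq:crit}.

\smallskip\noindent
{\it Step 2: Decomposition according to $|\nabla P|$.} Let $\chi$ be smooth on $\R^m$, with values in $[0,1]$, equal to $1$ on $\{|y|\le1\}$ and supported in $\{|y|<2\}$. Write
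\begin{equation}\label{eq:partition}
\chi(y)-\chi(2y)=\sum_i\chi_i(y),\qquad\supp\chi_i\subset\{|y|<2,\ |y_i|\ge c\},
\end{equation}
with smooth $\chi_i$ and some $c>0$. With $\rho_0=\lambda^{\eta-1/2}$, the amplitude $\psi$ is the sum of $\am_0=\psi\chi(\nabla P/\rho_0)$ and of $O(\log\lambda)$ functions
\[
\am_{\rho,i}=\psi\chi_i(\nabla P/\rho),\qquad\rho\in\{2\rho_0,4\rho_0,\dots\},\quad\rho\lesssim1 .
\]
For $\am_{\rho,i}$ take $Z=L_i$ and $\ell=\lambda^{\eta-1}/\rho$. Then $|\ell Z\varphi|\gtrsim\lambda^\eta$ on the support, and $\ell\le\lambda^{-1/2}\le\rho$, so \eqref{eq:osc} holds. By Lemma \ref{lem:cancel} and \eqref{eq:crit}, the squared contribution of this piece is
\[
\prec\ell^s\rho^\sigma=\lambda^{(\eta-1)s}\rho^{\sigma-s}\le\lambda^{\eta s-(s+\sigma)/2}.
\]
By \eqref{eq:crit} alone, the squared contribution of $\am_0$ is $\prec\rho_0^{2\sigma}=\lambda^{2\eta\sigma-\sigma}$. This settles $(B_k)$.

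Under $(C_k)$ or $(E)$, some bracket $Z=[L_i,L_j]$ satisfies $|ZP|\gtrsim1$ on $U$. Lemma \ref{lem:cancel} then applies to $\am_0$ with $\ell=\lambda^{\eta-1}$. As $\|Z\|=2H$, the squared contribution of $\am_0$ is $\prec\ell^{s/2}\rho_0^\sigma\le\lambda^{2\eta s-(s+\sigma)/2}$. This settles these two cases.

\smallskip\noindent
{\it Step 3: The critical set under $(D_r)$.} From now on the drift direction is included, and we write $\bar\nabla=(L_0,\dots,L_m)$. We claim that
\begin{equation}\label{eq:critr}
\int_0^1\big(\psi1_{\{|\bar\nabla P|<\rho\}}\big)(S_t)\,dt\prec\rho^{1/(r-1)},\qquad\rho\ge\lambda^{-1}.
\end{equation}
We may assume $2K\rho\le1$. Let $w=w_1\cdots w_j$ be the word in $(D_r)$, and put $f_i=L_{w_i}\cdots L_{w_j}P$. At a point of $U$ where $|\bar\nabla P|<\rho$, we have $|f_1|\ge1/(2K)$ and $|f_j|<\rho$. Hence $j\ge2$, and for some $i<j$,
\[
|f_{i+1}|<(2K\rho)^{1/(r-1)}|f_i|=(2K\rho)^{1/(r-1)}|L_{w_i}f_{i+1}|.
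\]
Lemma \ref{lem:sub}(ii) now gives \eqref{eq:critr}.

\smallskip\noindent
{\it Step 4: The oscillatory region under $(D_r)$.} With $n=2\cdot N!$, define
\[
Q=\Big(\lambda^{n/r}+\sum_{2\le|w|\le N}(L_w\varphi)^{n/|w|}\Big)^{1/n},\qquad
Q_*=\max\Big\{\lambda^{1/r},\max_{|w|\ge2}|L_w\varphi|^{1/|w|}\Big\}.
\]
The exponents $n/|w|$ are even integers, so $Q$ is smooth and $Q_*\le Q\lesssim Q_*$. Since $|L_w\varphi|\le Q^{|w|}$ for all $|w|\ge2$, the chain rule gives $|L_a^jQ|\lesssim Q^{j+1}$.

Take functions $\chi_0,\dots,\chi_m$ on $\R^{m+1}$ as in \eqref{eq:partition}, and a cutoff $\tilde\chi$ on $\R$ of the same kind as $\chi$. For $\Lambda\in2^{\mathbb Z}$ set
\[
\am_{\Lambda,a}=\psi\,\chi_a(\bar\nabla\varphi/\Lambda)\,\tilde\chi(\lambda^\eta Q/\Lambda).
\]
This vanishes unless $\lambda^{\eta+1/r}/2\le\Lambda\lesssim\lambda$. Take $Z=L_a$ and $\ell=\lambda^\eta/\Lambda$. On the support of $\am_{\Lambda,a}$ we have $\ell Q\le2$ and $|\ell Z\varphi|\gtrsim\lambda^\eta$. For $j\ge1$ we also have
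\[
|(\ell Z)^{j+1}\varphi|\le(\ell Q)^{j+1},\qquad|(\ell Z)^j\bar\nabla\varphi|/\Lambda\lesssim(\ell Q)^{j+1},\qquad|(\ell Z)^j(\ell Q)|\lesssim(\ell Q)^{j+1}.
\]
Thus \eqref{eq:osc} holds. Since $\|Z\|\le1$, Lemma \ref{lem:cancel} and \eqref{eq:critr} show that the squared contribution of $\am_{\Lambda,a}$ is
\[
\prec\lambda^\eta\Lambda^{-1}(\Lambda/\lambda)^{1/(r-1)}\lesssim\lambda^{\eta-2/r},
\]
where we used $r\ge2$ and $\Lambda\gtrsim\lambda^{1/r}$. There are $O(\log\lambda)$ such pieces.

\smallskip\noindent
{\it Step 5: The stationary region under $(D_r)$.} The remainder $\psi-\sum\am_{\Lambda,a}$ is $O(\psi)$, and it vanishes where $|\bar\nabla\varphi|>2\lambda^\eta Q$. Consider a point where $|\bar\nabla\varphi|\le2\lambda^\eta Q$. If $Q_*=\lambda^{1/r}$ there, then $|\bar\nabla P|\lesssim\lambda^{\eta+1/r-1}$. Otherwise $Q_*^{|w|}=|L_w\varphi|$ for a word $w=aw'$ with $|w'|\ge1$, and then
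\[
|L_{w'}\varphi|\lesssim\lambda^\eta Q_*^{|w|-1}\le\lambda^{\eta-1/r}|L_aL_{w'}\varphi| .
\]
By \eqref{eq:critr} in the first case and Lemma \ref{lem:sub}(ii) in the second, the contribution of the remainder is $\prec\lambda^{\eta-1/r}$. Together with Step 4, this completes the proof.
\end{proof}

We now return to equation \eqref{eq:rde}. Since $\cP$ is finite-dimensional, Lemma \ref{lem:key} can be used for all phases at once. Below, $\sigma_l(A)$ is the $l$-th largest singular value of $A$, and constants may depend on the system and on the sample path.

\begin{proposition}\label{pr:path}
Fix $\mu$ satisfying \eqref{eq:frostman}. Almost surely, the following holds for all systems and all $\ep>0$.
\begin{enumerate}
\item Suppose that for each $t\in\supp\mu$ and each unit vector $\theta$, the coefficients $\theta\cdot V_wF(X_t)$ satisfy a condition of Definition \ref{def:cond} with exponent at least $\beta$. Then
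\[
\Big|\int e^{-2\pi i\xi\cdot Y_t}d\mu(t)\Big|\lesssim|\xi|^{\ep-\beta/2},\qquad|\xi|\ge1.
\]
\item For every integer $l\ge1/H$ and $c>0$, uniformly in $y\in\R^d$ and $\rho\in(0,1]$,
\[
\big|\{t\in[0,1]:\ \sigma_l(A(X_t))\ge c,\ |Y_t-y|\le\rho\}\big|\lesssim\rho^{1/H-\ep}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $N$, $K$, $\ep$ and one condition, with exponent $\beta'\le1/H+1$. For $\lambda\in\{2,4,8,\dots\}$, divide $[0,1]$ into $\lceil\lambda^\ep\rceil$ equal windows $I$, with left endpoints $u_I$. The set of $P\in\cP$ satisfying the condition $K$-strongly contains a $\lambda^{-2-1/H}$-net of cardinality polynomial in $\lambda$. Apply Lemma \ref{lem:key} to each point of the net and to each translated restriction $\mu|_I$, using the stationarity in (R2). By Markov's inequality with large $p$ and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:window}
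\Big|\int_I\psi(S_{u_I,t})e^{i\lambda P(S_{u_I,t})}d\mu(t)\Big|\lesssim\lambda^{\ep-\beta'/2}
\end{equation}
for all $\lambda$, all windows and all points of the net. The mesh of the net is small enough for \eqref{eq:window} to extend to all $P\in\cP$ satisfying the condition $K$-strongly. We intersect these events over all conditions, all integers $N,K$ and all rational $\ep$. No system has been chosen so far.

Now take a system as in (i), and choose $N$ with $\ep\gamma(N+1)\ge2+1/H$ for some $\gamma<H$. The conditions are open. By compactness, after increasing $N$, there are finitely many of them and an integer $K$ such that, for every $u$ near $\supp\mu$ and every $\theta$ with $1\le|\theta|\le2$, the phase with coefficients $\theta\cdot V_wF(X_u)$ belongs to $\cP$ and satisfies one of them $K$-strongly, with exponent at least $\beta$.

Given a large $\xi$, write $-2\pi\xi=\lambda\theta$ with $\lambda$ dyadic and $1\le|\theta|<2$. On a window $I$ meeting $\supp\mu$, let $P_w=\theta\cdot V_wF(X_{u_I})$. By (R2) and \eqref{eq:taylor},
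\[
\psi(S_{u_I,t})=1,\qquad-2\pi\xi\cdot Y_t=\lambda P(S_{u_I,t})+O(\lambda^{-1-1/H}),\qquad t\in I.
\]
Summing \eqref{eq:window} over the windows gives the bound $\lambda^{2\ep-\beta/2}$. As $\ep$ is arbitrary, (i) follows.

For (ii) we repeat the argument with Lebesgue measure, $\rho=\lambda^{-1}$, and Lemma \ref{lem:sub}(i) in place of Lemma \ref{lem:key}. Use a $\rho^2$-net in the set of $l$-tuples $(P^j)$ in $\cP$ for which $(L_iP^j(\one))$ has an $l\times l$ minor of modulus at least $1/K$. Almost surely, for small $\rho$, all windows and all such tuples,
\[
\big|\{t\in I:\ \max_j|P^j(S_{u_I,t})|\le2\rho\}\big|\lesssim\rho^{1/H-\ep}.
\]
If a short window contains a time at which $\sigma_l(A(X_t))\ge c$, then some $l\times l$ minor of $A(X_{u_I})$ is bounded below. By \eqref{eq:taylor}, the corresponding $l$ coordinates of $Y_t-y$ equal $P^j(S_{u_I,t})+O(\rho^2)$ for such a tuple, when $y$ is in a bounded set and $K$ is large. Summing over the windows proves (ii).
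\end{proof}

From now on we work on the event where Proposition \ref{pr:path} holds for Lebesgue measure on every rational subinterval of $[0,1]$. If the hypothesis of part (i) holds for all unit $\theta$ at a single time, then by compactness it holds on such a subinterval, and hence
\begin{equation}\label{eq:local}
\dF Y([0,1])\ge\min\{\beta,d\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:image}]
We may assume $\dH E>0$. For each rational $\alpha\in(0,\dH E)$, Frostman's lemma \cite{M95} gives a nonzero measure satisfying \eqref{eq:frostman} and supported on a compact subset of $E$. Apply Proposition \ref{pr:path}(i) to these countably many measures. If $A(X_t)\theta\ne0$, then $(A)$ holds. Otherwise $(B_k)$ holds by \eqref{eq:kappa}. Under the additional hypothesis, $A(X_t)\theta=0$ forces $\theta\cdot[V_i,V_j]F(X_t)\ne0$ for some $i,j$, so $(C_k)$ holds. Let $\alpha$ increase to $\dH E$.
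\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vdc}]
If $r<\infty$, there is a time at which $(D_{\max\{r,2\}})$ holds for all unit $\theta$. The lower bound follows from \eqref{eq:local}.

Next let $\nu$ be a probability measure with $|\hat\nu(\xi)|\lesssim|\xi|^{-\beta/2}$, where $\beta<2$. Majorizing an indicator by a Gaussian, we find for unit $\theta$ and any $c\in\R$ that
\begin{equation}\label{eq:slab}
\nu\{y:|\theta\cdot y-c|\le\rho\}\lesssim\rho\int_\R|\hat\nu(v\theta)|e^{-\pi\rho^2v^2}dv\lesssim\rho^{\beta/2}.
\end{equation}
Suppose that $\nu$ is carried by the path, and let $j\le r$ be finite. Among the intervals of a grid of mesh $\delta$, one has an image of $\nu$-measure at least $\delta$. At its left endpoint $u$ there is a unit $\theta$ with $\theta\cdot V_wF(X_u)=0$ for $1\le|w|<j$. By \eqref{eq:taylor}, that image lies in a slab of width $O(\delta^{\gamma j})$. So \eqref{eq:slab} gives $\beta\le2/(\gamma j)$ for all $\gamma<H$. This proves the upper bound, including the case $r=\infty$.

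The iterated integrals of $B$ of orders $1,\dots,r$ solve a linear equation for which $r(X_0)=r$, so their path has Fourier dimension at least $2/r$. A coordinate projection maps this path into a compact arc of the curve $(x,x^2/2!,\dots,x^r/r!)$, and projections preserve Fourier decay. Some subarc of length $\delta$ has mass $\gtrsim\delta$ and lies in a slab of width $O(\delta^r)$. Hence \eqref{eq:slab} gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
The graph is the path of the system with state $(t,X_t)$, drift $\partial_t+V_0$ and map $(t,F)$. Its derivatives are $(1,V_0F)$ for the word $0$, and $(0,V_wF)$ for every other nonempty word. The spanning hypothesis thus gives $r\le2$, and Theorem \ref{th:vdc} shows that the graph has Fourier dimension at least $1$. The reverse inequality follows from \cite{FOS14} after projecting onto the plane of $(t,Y^1)$.

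Let $d=1$ and suppose that the hypothesis fails at all times. Then each of the functions $f=V_iF$ and $f=V_aV_{a'}F$ vanishes along $X$. The path of $f(X)$ is a point, so Theorem \ref{th:vdc} gives $V_wf(X_t)=0$ for all $w$ and $t$. Therefore $V_wF(X_t)=0$ for every nonempty word other than $0$. By \eqref{eq:taylor} with large $j$, the function $V_0F(X_t)$ is constant, and it is the derivative of $Y$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The upper bound must cover every measure on the path, including measures that depend on $B$. The argument is deterministic once Proposition \ref{pr:path}(ii) is available. Write $A_t=A(X_t)$. For $\gamma<H$, we put in this section
\[
s=1/\gamma,\qquad\omega=\min\{2,s\},
\]
so that $1/\omega\to1-\vartheta$ as $\gamma\uparrow H$. If $0\le t-u\le\rho^s$, then \eqref{eq:taylor} gives
\begin{equation}\label{eq:first}
f(X_t)-f(X_u)=\sum_{i=1}^mV_if(X_u)(B^i_t-B^i_u)+O(\rho^\omega),\qquad|B_t-B_u|\lesssim\rho .
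\end{equation}

Say that $T\subset[0,1]$ has \emph{normals of dimension $d_0$} if, for every $d_1>d_0$ and all small $\rho$, there is a set $\Theta$ of at most $\rho^{-d_1}$ unit vectors such that $\min_{\theta\in\Theta}|A_t\theta|\le\rho$ for all $t\in T$.

\begin{lemma}\label{lem:upper}
Let $T$ be compact, with normals of dimension $d_0$, and suppose that $\sigma_l(A_t)\ge c>0$ on $T$ for some $l\ge1/H$. Let $\nu$ be a probability measure on $\R^d$ with $|\hat\nu(\xi)|\lesssim|\xi|^{-\beta/2}$, where $0<\beta<d$. If $\nu(Y(T))>0$, then
\[
\beta\le\frac{1-\vartheta}H+\vartheta d_0 .
\]
\end{lemma}

\begin{proof}
{\it Step 1: Localization.} By the Besicovitch differentiation theorem \cite{M95}, there are $\Gamma\subset Y(T)$ with $\nu(\Gamma)>0$ and $\rho_0>0$ such that, for every ball $\mathcal B$ of radius at most $\rho_0$ centered in $\Gamma$,
\[
\nu(\mathcal B)\le2\nu(\mathcal B\cap Y(T)).
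\]
Take $\delta$ small, with $\delta^{-s}$ an integer. Let $\{y_j\}$ be a maximal $\delta$-separated subset of $\Gamma$. It has $O(\delta^{-s})$ points. Let $\chi\ge0$ be smooth, radial and nonincreasing, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $\nu_j=\chi((\cdot-y_j)/\delta)\nu$, with total mass $m_j$. Then $\sum_jm_j\ge\nu(\Gamma)$. The Cauchy--Schwarz inequality and the layer cake formula give respectively
\begin{equation}\label{eq:mass}
\sum_jm_j^2\gtrsim\delta^s,\qquad\nu_j(Y(T))\ge m_j/2 .
\end{equation}

\smallskip\noindent
{\it Step 2: Orthogonality.} For fixed $\xi\ne0$, let $\Phi(z)=\int\chi(y/\delta-z)e^{-2\pi i\xi\cdot y}d\nu(y)$. Then $\hat\nu_j(\xi)=\Phi(y_j/\delta)$ and $|\hat\Phi(\zeta)|=|\hat\chi(\zeta)\hat\nu(\xi+\zeta/\delta)|$. The points $y_j/\delta$ are $1$-separated. Sobolev's inequality on disjoint balls and Plancherel's theorem yield
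\begin{equation}\label{eq:orth}
\sum_j|\hat\nu_j(\xi)|^2\lesssim\int(1+|\zeta|)^{2d}|\hat\chi(\zeta)|^2\,|\xi+\zeta/\delta|^{-\beta}d\zeta\lesssim|\xi|^{-\beta},
\end{equation}
uniformly in $\delta$, where the last step uses $\beta<d$.

\smallskip\noindent
{\it Step 3: Resonance.} Put $\eta=2(s-1/H)$, and divide $[0,1]$ into intervals $I$ of length $\delta^s$. If $Y(I\cap T)$ meets $\supp\nu_j$, then $\sigma_l(A_t)\ge c/2$ and $|Y_t-y_j|\lesssim\delta$ throughout $I$. By Proposition \ref{pr:path}(ii), this happens for $O(\delta^{-\eta})$ intervals. By \eqref{eq:mass}, one of them, say $I_j$, satisfies $\nu_j(Y(I_j\cap T))\gtrsim\delta^\eta m_j$.

Fix $d_1>d_0$, and let $\Theta$ be the set of normals at precision $\delta^{\omega-1}$. Choose $\theta_j\in\Theta$ with $|A_u\theta_j|\le\delta^{\omega-1}$ at $u=\min(I_j\cap T)$. By \eqref{eq:first}, the function $\theta_j\cdot y$ varies by $O(\delta^\omega)$ on $Y(I_j\cap T)$. With $\lambda=\delta^{-\omega}$, we deduce that for some $c_1>0$,
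\[
\int_\R|\hat\nu_j(v\theta_j)|^2e^{-\pi v^2/\lambda^2}\frac{dv}\lambda=\iint e^{-\pi\lambda^2(\theta_j\cdot(y-y'))^2}d\nu_j(y)d\nu_j(y')\ge c_1\delta^{2\eta}m_j^2 .
\]
Let $\Lambda=c_1\delta^{2\eta}\lambda/4$. Since $|\hat\nu_j|\le m_j$, the range $|v|\le\Lambda$ accounts for at most half of the right side. Sum over $j$, group the terms according to the value of $\theta_j$, and use \eqref{eq:mass} and \eqref{eq:orth}:
\[
\delta^{2\eta+s}\lesssim\sum_{\theta\in\Theta}\ \sup_{|v|\ge\Lambda}\sum_j|\hat\nu_j(v\theta)|^2\lesssim\delta^{-(\omega-1)d_1}\,\delta^{(\omega-2\eta)\beta}.
\]
As $\delta$ is arbitrarily small, $(\omega-2\eta)\beta\le s+2\eta+(\omega-1)d_1$. Let $\gamma\uparrow H$ and $d_1\downarrow d_0$.
\end{proof}

It remains to show that a low rank forces the normals to lie in a small set.

\begin{proof}[Proof of Theorem \ref{th:main}]
Under the hypothesis of (i), there is a time at which every unit $\theta$ satisfies $(A)$ or $(B_{k_H+1})$. For Lebesgue measure both have exponent $1/H$. Also $d\ge1/H$ by \eqref{eq:kappa}. So \eqref{eq:local} gives $\dF Y([0,1])\ge1/H\ge\dH Y([0,1])$, which proves (i).

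For (ii), write $k=k_H$ and $d_0=(1-\vartheta)/H+\vartheta k$. Then
\[
k<d_0<\beta_H=\frac{1-\vartheta}H+\vartheta d_0 .
\]
Suppose that $\kappa(X_t)\le k$ for all $t$, and that $\dF Y([0,1])>\beta_H$. Then the path carries a probability measure $\nu$ with $|\hat\nu(\xi)|\lesssim|\xi|^{-\beta/2}$ for some $\beta\in(\beta_H,d)$. In particular $d>k$. Hence for each $u$ there is a unit $\theta$ with $A_u\theta=0$ and $\rank M(X_u,\theta)\le k$.

We shall use one covering estimate twice. Suppose that a set consists of $O(\rho^{-s})$ pieces, each within $O(\rho^\omega)$ of a disc of dimension at most $k$ and radius $O(\rho)$. Then it is covered by
\begin{equation}\label{eq:cover}
O\big(\rho^{-s-(\omega-1)k}\big)\quad\text{balls of radius }O(\rho^\omega),
\end{equation}
and the resulting exponent $(s+(\omega-1)k)/\omega$ tends to $d_0$ as $\gamma\uparrow H$.

First let $T_0=\{t:\rank A_t\le k\}$. For each interval $I$ of a grid of mesh $\rho^s$ that meets $T_0$, apply \eqref{eq:first} to $F$ at $u=\min(I\cap T_0)$. By \eqref{eq:cover}, $\dH Y(T_0)\le d_0<\beta$. Since $\nu$ has finite energy of every order less than $\beta$, we get $\nu(Y(T_0))=0$. It follows that $\nu(Y(T))>0$ for one of the compact sets
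\[
T=\{t:\ \rank A_t=l,\ \sigma_l(A_t)\ge c\},\qquad l\ge k+1\ge1/H,\quad c>0.
\]

We claim that $T$ has normals of dimension $d_0$. Let $I$ be a grid interval meeting $T$, and let $u=\min(I\cap T)$. Choose $\theta$ as above and put $M=M(X_u,\theta)$. For $t\in I\cap T$, \eqref{eq:first} gives
\[
A_t\theta=M^T(B_t-B_u)+O(\rho^\omega).
\]
The pseudo-inverse $A\mapsto A^+$ is Lipschitz on the matrices of rank $l$ with $\sigma_l\ge c$ \cite{W73}. Thus $A_t^+=A_u^++O(\rho)$, and the orthogonal projection of $\theta$ onto $\ker A_t$ is
\[
\theta_t=\theta-A_t^+A_t\theta=\theta-A_u^+M^T(B_t-B_u)+O(\rho^\omega).
\]
Since $\rank M\le k$, the vectors $\theta_t$ obtained from all the intervals form a set to which \eqref{eq:cover} applies. They have length $1+O(\rho)$. Normalizing the centers of the covering balls proves the claim. Lemma \ref{lem:upper} now gives $\beta\le\beta_H$, a contradiction.

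Finally let $H=1/2$. Take $X=S$, regarded as the solution of the linear equation with vector fields $L_0,\dots,L_m$, and
\[
Y=\big(B^1,\ B^2,\ S^{12}+S^{121},\ S^{21}+S^{212}\big).
\]
For $P=\theta\cdot F$ we have $L_1P=\theta_1+\theta_3g^{12}+\theta_4g^2$, $L_2P=\theta_2+\theta_3g^1+\theta_4g^{21}$, and $L_iP=0$ for $i>2$. The only possibly nonzero entries of $M(g,\theta)$ are therefore
\[
M_{12}=\theta_3+\theta_4g^2,\qquad M_{21}=\theta_3g^1+\theta_4 .
\]
Take $\theta_4=1$ and $\theta_3=-g^2$, and choose $\theta_1,\theta_2$ so that $A(g)\theta=0$. This shows that $\kappa\le1$ everywhere, so $\dF Y([0,1])\le7/4$ by (ii).

At $t=0$, a unit vector $\theta$ satisfies $(A)$ if $(\theta_1,\theta_2)\ne0$, and $(B_2)$ if $\theta_3\theta_4\ne0$. In the remaining cases $P=\pm(g^{12}+g^{121})$ or $P=\pm(g^{21}+g^{212})$, and $(E)$ holds with $i=1$ or $i=2$ respectively. So \eqref{eq:local} gives $\dF Y([0,1])\ge7/4$.
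\end{proof}

\begin{proof}[Verification of Example \ref{ex:intro}]
In the first case of (a) there is no nonzero normal direction, so $\kappa=d$. In the second, $M(x,\theta)$ is the second fundamental form of the hypersurface evaluated on the spanning vectors $V_iF$, so $\kappa=d-1$. Theorem \ref{th:image} and the bound $\dH Y(E)\le\dH E/H$ give both statements.

In (b) we have $\kappa=2$, and the second part of Theorem \ref{th:image} gives the lower bound. For the upper bound it remains to consider $\dH E>2H$, in which case $H<1/2$. By \eqref{eq:first}, the image of an interval of length $\delta$ is covered by $O(\delta^{-2\gamma})$ balls of radius $\delta^{2\gamma}$. Hence $\dH Y(E)\le1+\dH E/(2H)$.

In (c) we have $\kappa=1$, and Theorem \ref{th:image} gives the lower bound $3/2$. The normals $(0,-B^1_t,1)$ lie on a segment and $\sigma_2(A_t)\ge1$. Lemma \ref{lem:upper}, with $T=[0,1]$ and $d_0=1$, gives the upper bound $3/2$. The Hausdorff dimension is $2$, since the path projects onto a planar Brownian path.
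\end{proof}

\end{document}
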